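\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textheight=22.5cm,textwidth=15.5cm]{geometry}
\def\om{\omega}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Determining a geometry by the self-force on a charge:\\ cylindrical wormholes and cosmic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the electrostatic self-force on a point charge, known on any interval of radii in the conical exterior of a static cylindrical space-time, determines the whole metric up to a conformal factor. The result holds for every deficit angle. It covers cosmic strings with an arbitrary core and wormholes with an arbitrary throat leading to a second cone, with or without thin shells. The conformal factor does not affect the force, so nothing more can be determined. We also obtain the logarithmic term which signals a second asymptotic region, and prove that the force in the symmetric thin-shell wormhole with a deficit angle changes sign exactly once.
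\end{abstract}

\section{Introduction}

A traversable wormhole joins two asymptotic regions through a throat \cite{mt}. Away from the matter that supports it, its metric may coincide with that of a space-time with no throat, and then no measurement of the curvature can reveal it. Thin-shell wormholes are the extreme case, because their matter occupies a single surface.

Cylindrical symmetry gives the simplest examples. The exterior of a straight gauge cosmic string is a flat cone, whatever the structure of the core \cite{vs}, and two such cones can be joined into a wormhole \cite{es}. An observer in the cone therefore has infinitely many candidates for what lies inside.

The self-force on a charge is sensitive to this hidden region. For a charge $q$ at rest in a static space-time the Maxwell equations reduce to
\be\label{maxwell}
\partial_j\left(\sqrt{-g}\,|g^{tt}|\,g^{jl}\partial_lV\right)=-4\pi q\,\delta({\bf x}-{\bf x}'),
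\ee
and the regular part of $V$ at ${\bf x}'$ depends on the entire space. The resulting force is repulsive outside a Schwarzschild black hole \cite{sw} and outside a thin cosmic string \cite{lin}. Rub\'{\i}n de Celis, Santill\'an and Simeone \cite{rss} expressed it as a series for the wormhole made of two identical cones. They found numerically that it is attractive near the throat and repulsive far from it, so that this wormhole can be told from a string. Other arrangements of cylindrical shells were solved in \cite{r16,rs20}, and in \cite{rs20} the attraction at large distances was traced to an electric flux through the throat. In spherical symmetry, the dependence of static self-forces on the interior has been studied for wormholes \cite{kb}, stars \cite{stars}, other topologies \cite{dp} and gravastars \cite{zg}; see \cite{rev} for a review. These works start from an interior and compute the force. To our knowledge, none shows that different interiors must give different forces.

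Here we will prove this in cylindrical symmetry: the force on one interval of radii fixes the topology and both of the free functions in the conformal class of the metric. The difficulty is that the force is a single function of one variable, in which all angular modes and axial wave numbers are summed, and different modes can give identical contributions. We overcome it by showing that the static force carries information on the poles of each mode at complex wave number. The later steps use known ideas. Recovering a Jost function from its zeros is standard in inverse resonance problems \cite{res}, the interpolation in the angular number is in the spirit of \cite{ramm}, and the last step is Krein's theorem on strings \cite{krein}. In those problems the data of separate modes are given from the start. A related problem, for a cavity probed by the diagonal of the Helmholtz Green function, is studied in \cite{liu}.

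\section{Evaluation of the self-force}

We first describe the geometries and write the force for an arbitrary interior. We then find its form at large distances, and finally apply the result to the thin-shell wormhole. Standard properties of Bessel functions are taken from \cite{dlmf}. The letter $C$ denotes positive constants.

\subsection{Cosmic strings and wormholes}

With the radial coordinate chosen so that $g_{yy}=g_{\phi\phi}g_{zz}/|g_{tt}|$, a diagonal static cylindrical metric reads
\be\label{metric}
ds^2=N^2(y)\left[-dt^2+A(y)B(y)\,dy^2+A(y)\,d\phi^2+B(y)\,dz^2\right],
\ee
where $0\le\phi\le2\pi$. We take $-\infty<y<\infty$ and assume that $N,A,B$ are positive, continuous and piecewise $C^1$, which allows thin shells. The region $y\ge0$ is the conical exterior,
\be
N=B=1,\qquad A=\om^2r^2,\qquad r=ae^{\om y},
\ee
with any $\om>0$. The deficit angle is $2\pi(1-\om)$. The region $y\le0$ is of one of two types.
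\begin{itemize}
\item[(S)] \emph{Cosmic string.} $B$ lies between two positive constants, and $A\le Ce^{cy}$ for some $c>0$. This includes every core with a regular or conical axis, which lies at $y=-\infty$.
\item[(W)] \emph{Wormhole.} The metric is arbitrary for $-\ell\le y\le0$, and for $y\le-\ell$ it is a second cone: $N$ is constant and
\[
B=\beta^2,\qquad A=\om_-^2\rho^2,\qquad \rho=be^{-\kappa(y+\ell)},\qquad\kappa=\beta\om_- ,
\]
with positive constants $\beta,\om_-,b$.
\end{itemize}
No energy condition is imposed. The wormhole of \cite{rss} has $\ell=0$, $N=\beta=1$, $\om_-=\om$ and $b=a$.

\subsection{Charge in the conical exterior}

In the metric (\ref{metric}), Eq.~(\ref{maxwell}) becomes
\be\label{poisson}
\left(\partial_y^2+B\,\partial_\phi^2+A\,\partial_z^2\right)V=-4\pi q\,\delta({\bf x}-{\bf x}'),
\ee
in which $N$ does not appear. As in \cite{rss}, $V$ is regular at the axis and vanishes at every infinity. The radial part of a mode $e^{in\phi+ikz}$ satisfies
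\be\label{radial}
u''=(k^2A+n^2B)\,u .
\ee
The Wronskian $[u,v]=uv'-u'v$ of two solutions does not depend on $y$, and any four solutions obey
\be\label{plucker}
[u_1,u_2][u_3,u_4]-[u_1,u_3][u_2,u_4]+[u_1,u_4][u_2,u_3]=0 .
\ee
Put $\nu=n/\om$, and let $I$ and $K$ be the solutions equal to $I_\nu(kr)$ and $K_\nu(kr)$ for $y\ge0$. Then $[K,I]=\om$.

Let $g$ be the solution which is well behaved as $y\to-\infty$. For a wormhole,
\be
g=K_\mu(k\rho/\beta)\quad\mbox{for }y\le-\ell,\qquad\mu=n/\om_- .
\ee
The matrix which carries $(u,u')$ from $y=-\ell$ to $y=0$ is entire in $k^2$ and $O(e^{C|k|})$. For a string we set $\mu=0$, take the positive nondecreasing solution $g_0$ of (\ref{radial}) with $k=0$, and write $g=g_0v$, where
\[
v(y)=1+k^2\int_{-\infty}^{y}dy_1\int_{-\infty}^{y_1}dy_2\,\frac{g_0(y_2)^2}{g_0(y_1)^2}\,A(y_2)v(y_2).
\]
The ratio in the integrand is at most one and $A\le Ce^{cy}$, so the iteration series is dominated by that of $I_0(C|k|e^{cy/2})$. Thus for a string $g(0)$ and $g'(0)$ are entire in $k^2$ and $O(e^{C|k|})$.

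In both cases
\be\label{defR}
g=\frac F\om\,(I+R_nK),\qquad F=[K,g],\qquad R_n(k)=\frac{[g,I]}{F}.
\ee
We call $F$ the Jost function and $R_n$ the reflection coefficient. In terms of $m_n=g'(0)/g(0)$,
\be\label{Rm}
R_n=-\frac IK\;\frac{I'/I-m_n}{K'/K-m_n}\bigg|_{y=0}.
\ee
With $\epsilon_0=1$ and $\epsilon_n=2$ for $n\ge1$, the exterior potential is
\[
V=\frac{2q}{\pi\om}\sum_{n\ge0}\epsilon_n\cos n(\phi-\phi')\int_0^\infty\!dk\,\cos k(z-z')\left[I_\nu(kr_<)+R_nK_\nu(kr_<)\right]K_\nu(kr_>).
\]
The first term is the potential around a thin string, whose self-energy is known \cite{lin,rss}. The second is regular at the charge. Hence the self-force is $f=-dW/dr$, with
\be\label{W}
W=\frac{\cL(\om)}{4\pi}\frac{q^2}{r}+W_0,\qquad
W_0=\frac{q^2}{\pi\om}\sum_{n\ge0}\epsilon_n\int_0^\infty R_n(k)K_\nu(kr)^2\,dk,
\ee
\[
\cL(\om)=\int_0^\infty\left[\frac1\om\coth\frac{\alpha}{2\om}-\coth\frac\alpha2\right]\frac{d\alpha}{\sinh(\alpha/2)} .
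\]
Since $x\coth x$ increases, $\cL$ is strictly decreasing. Near $\om=1$ one has $\cL\simeq\pi^2(1-\om)/4$ \cite{lin}.

To control the sum we use the classical inequalities \cite{bessel}
\be\label{ineq}
0<\frac{xI_\nu'(x)}{I_\nu(x)}<\sqrt{x^2+\nu^2}<-\frac{xK_\nu'(x)}{K_\nu(x)},\qquad I_\nu(x)K_\nu(x)\le I_0(x)K_0(x),
\ee
valid for $x>0$ and $\nu\ge0$. For $k>0$ we have $m_n>0$, so (\ref{Rm}) gives $|R_n|\le I_\nu(ka)/K_\nu(ka)$. Integrating $-xK_\nu'/K_\nu\ge(x+\nu)/2$ then yields
\be\label{bound}
|R_n(k)|\,K_\nu(kr)^2\le I_0(ka)K_0(ka)\,e^{-k(r-a)}(a/r)^\nu .
\ee
As $|K_\nu(x)|\le K_\nu(\re x)$ for $\re x>0$, the function $W_0$ is holomorphic for $\re r>a$. It vanishes as $r\to\infty$.

\subsection{The force at large distances}\label{far}

Put $L=\ln k$. If $\nu$ is not an integer, $K_\nu(x)$ is a combination of $x^{-\nu}$ and $x^{\nu}$ with coefficients entire in $x^2$. If $\nu$ is an integer,
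\be\label{Klog}
K_\nu(x)=-(-1)^\nu I_\nu(x)\ln x+x^{-\nu}\times(\mbox{entire function of }x^2).
\ee
All these entire functions are real and $O(e^{C|x|})$. Therefore $F$ is holomorphic, and $R_n$ is meromorphic, on the Riemann surface $\Lambda$ of $\ln k$.

Let $n\ge1$. As $k\to0$, $k^\nu K$ and $k^\mu g$ tend to solutions which are positive at $y=0$, the first decreasing and the second increasing there. Hence
\be\label{Fhat}
F=C_n\,k^{-\nu-\mu}\hat F,\qquad C_n>0,
\ee
where $\hat F-1$ is a convergent series of terms $k^\theta L^p$ with $\theta>0$ and $p\in\{0,1,2\}$. Expanding $1/\hat F$, we see that for bounded $\arg k$ we have $R_n=O(|k|^{2\nu})$, and that $R_n$ has an asymptotic expansion in terms
\be\label{terms}
k^\theta L^p,\qquad\theta\ge2\nu,\quad p=0,1,2,\dots,
\ee
with finitely many terms up to any given order.

Let $n=0$. For a string $F\to\om$ and $[g,I]=O(k^2)$, so $R_0=O(k^2)$. For a wormhole both $K$ and $g$ equal $-L+O(1)$ at $y=0$, while $K'=-\om+O(k^2L)$ and $g'=\kappa+O(k^2L)$. Thus
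\be\label{R0}
R_0=\frac{\kappa}{\om+\kappa}\,\frac1L+O(L^{-2}).
\ee

Differentiating (\ref{W}) and setting $x=kr$ gives
\be\label{force}
\frac{r^2f}{q^2}=\frac{\cL(\om)}{4\pi}+\frac{2}{\pi\om}\sum_{n\ge0}\epsilon_n\int_0^\infty R_n(x/r)\,xK_\nu(x)|K_\nu'(x)|\,dx .
\ee
By (\ref{bound}) and Cauchy's estimate, the modes $n\ge1$ contribute $O(r^{-1/\om}\ln r)$. In the mode $n=0$ the range $x>\sqrt r$ is negligible. On the rest we use (\ref{R0}), dominated convergence and $\int_0^\infty 2xK_0|K_0'|\,dx=\int_0^\infty K_0^2\,dx=\pi^2/4$. The result is
\be\label{asym}
\frac{r^2f}{q^2}-\frac{\cL(\om)}{4\pi}=
\begin{cases}
O(r^{-\delta})\ \mbox{ for some }\delta>0, & \mbox{type (S)},\\[2mm]
-\dfrac{\pi}{4\om}\,\dfrac{\kappa}{\om+\kappa}\,\dfrac{1+o(1)}{\ln(r/a)}, & \mbox{type (W)}.
\end{cases}
\ee
The logarithmic attraction is present exactly when there is a second asymptotic region, and its coefficient does not depend on the shape of the throat. A similar logarithm, caused by a photon mass in the core, was found for superconducting strings in \cite{ako}.

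\subsection{Cylindrical thin-shell wormhole}

For the wormhole of \cite{rss} we have $m_n=-K'/K$ at $y=0$. With $x=ka$, the Bessel equation gives
\[
R_n=-\frac12\left[\frac{I_\nu(x)}{K_\nu(x)}+\frac{I_\nu'(x)}{K_\nu'(x)}\right],\qquad
\frac{dR_n}{dx}=-\frac1{2x}\left[\frac1{K_\nu(x)^2}-\frac{1+\nu^2/x^2}{K_\nu'(x)^2}\right].
\]
The derivative is negative by (\ref{ineq}), and $R_n\to0$ as $k\to0$. Hence every term of the sum in (\ref{force}) is negative and strictly increasing in $r$. As $r\to a$, the integral with $n=0$ tends by monotone convergence to $\frac12\int_0^\infty x(I_0K_0)'\,dx=-\infty$.

So $r^2f/q^2$ increases strictly from $-\infty$ to $\cL(\om)/4\pi$. For $\om\ge1$ the force is attractive everywhere. For $\om<1$ it vanishes at exactly one radius $r_*$, and is attractive inside and repulsive outside. As $\om\to1^-$ we have $\cL\to0$, so $r_*\to\infty$. Here $\kappa=\om$ and $R_0$ does not depend on $\om$, so (\ref{asym}) is uniform for $1/2\le\om\le1$ and gives
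\be
\ln\frac{r_*}{a}=\frac{2+o(1)}{1-\om}\qquad(\om\to1^-).
\ee
This proves the behaviour seen numerically in \cite{rss}. For $\om=0.9$ the leading term gives $r_*/a\approx5\times10^8$, in line with the value of order $10^9$ reported there.

\section{Determination of the geometry}

We now compare two space-times, marking the second with a tilde. We will prove the following.

\medskip\noindent
{\bf Theorem.} \emph{Take two space-times, each of type (S) or (W). Suppose that their self-forces $f(r)$ and $\tilde f(r)$ agree on an interval of radii lying in both exteriors. Then they have the same deficit angle and the same type, and, with a common choice of $a$,}
\[
A(y)=\tilde A(y),\qquad B(y)=\tilde B(y)\qquad\mbox{\emph{for all }}y .
\]

By analyticity $f=\tilde f$ for all $r>a$. Eq.~(\ref{asym}) and the monotonicity of $\cL$ show that $\om=\tilde\om$ and that the types agree. Then $W_0=\tilde W_0$, that is,
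\be\label{zero}
\sum_{n\ge0}\epsilon_n\int_0^\infty Q_n(k)K_\nu(kr)^2\,dk=0\quad(r>a),\qquad Q_n=R_n-\tilde R_n .
\ee
This does not by itself separate the modes. For instance, the identity
\[
(x\partial_x-2\nu)K_\nu^2=(x\partial_x+2\nu+2)K_{\nu+1}^2
\]
allows orders which differ by an integer to cancel. We first derive from (\ref{zero}) a condition on the poles of $Q_n$. We then show that $Q_n\equiv0$ for enough values of $n$, treating rational and irrational $\om$ separately, and finally recover $A$ and $B$.

\subsection{Poles of the reflection coefficients}

We need the following fact, proved in part 1 of the Appendix. In any sector of $\Lambda$ with $|k|$ and $|\arg k|$ bounded, the whole family $\{R_n\}$ has finitely many poles, and for all large $n$
\be\label{sector}
|R_n(k)|\le\frac{C\,|ka/2|^{2\nu}}{\Gamma(\nu)\Gamma(\nu+1)} .
\ee

Insert in (\ref{zero}) the product formula
\[
K_\nu(kr)^2=2\int_0^\infty K_0(2kr\cosh\alpha)\cosh(2\nu\alpha)\,d\alpha ,
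\]
and change variables to $s=k\cosh\alpha$ and $x=1/\cosh\alpha$. Everything converges absolutely by (\ref{bound}), and we get $\int_0^\infty K_0(2rs)\Phi(s)\,ds=0$, where
\be\label{Phi}
\Phi(s)=\sum_{n\ge0}\epsilon_n\int_0^1Q_n(sx)\,w_\nu(x)\,dx,\qquad w_\nu(x)=\cosh(2\nu\alpha)\coth\alpha .
\ee
Now $K_0(2rs)=\int_s^\infty e^{-2rs'}(s'^2-s^2)^{-1/2}ds'$, and the Laplace and Abel transforms are injective. Therefore $\Phi(s)=0$ for $s>0$.

We have $w_\nu(x)\le(2/x)^{2\nu}(1-x^2)^{-1/2}$. By (\ref{sector}), Eq.~(\ref{Phi}) thus defines a holomorphic function on the set of $s\in\Lambda$ for which the radial segment $(0,s]$ contains no pole of any $Q_n$. This set is open and connected, since each sector is free of poles near $k=0$. So $\Phi$ vanishes on all of it.

Take a ray which carries poles $k_1,k_2,\dots$, ordered by modulus, and a point $s$ on it between $k_j$ and $k_{j+1}$ (or beyond the last pole). The limits of $\Phi$ from the two sides of the ray are both zero. Their difference is $\pm2\pi i/s$ times the sum over $k_1,\dots,k_j$ of the residues of $\sum_n\epsilon_nQ_n(k)w_\nu(k/s)$. The contribution of each pole is analytic in $s$ along the ray beyond that pole, so by induction on $j$ each contribution vanishes separately. At every $k_0\in\Lambda$ we therefore have
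\be\label{res}
\sum_n\epsilon_n\Res_{k=k_0}\left[Q_n(k)\,w_\nu(k/s)\right]=0\qquad\mbox{for }s/k_0>1 .
\ee
This is a finite sum, and it can be expanded in powers of $1/s$. We draw two conclusions.

\medskip\noindent
{\bf (I)} \emph{Suppose that $\nu=n/\om$ is an integer, and that $Q_{n'}\equiv0$ for every $n'<n$ with $n'/\om$ an integer. Then $Q_n$ has no simple pole.}

\medskip\noindent
{\bf (II)} \emph{If $\om$ is irrational, no $Q_n$ with $n\ge1$ has a pole.}
\medskip

To see this, note that $e^{-\alpha}=x/(1+\sqrt{1-x^2})$. Hence $e^{\mp2\nu\alpha}\coth\alpha$ is $(x/2)^{\pm2\nu}$ times a power series in $x^2$ which starts with 1. This series has infinitely many nonzero terms, because it is singular at $x=1$. For non-integer $\nu$, then, $w_\nu$ contains only the powers $x^{\pm2\nu+2j}$ with $j\ge0$, and none of these exponents is an even integer. For integer $\nu$ we write
\[
w_\nu=e^{-2\nu\alpha}\coth\alpha+\sinh(2\nu\alpha)\coth\alpha .
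\]
The last term is a polynomial in $\cosh^2\alpha=x^{-2}$ without constant term. So the lowest non-negative power in $w_\nu$ is $x^{2\nu}$.

In case (I) it follows that only the mode $n$ contributes to the coefficient of $s^{-2\nu}$ in (\ref{res}). Hence $\Res_{k_0}k^{2\nu}Q_n=0$, which excludes a simple pole.

In case (II) the powers $x^{-2\nu+2j}$ occur in no other mode, and they differ from the powers $x^{2\nu+2j'}$ of the same mode. Hence $\Res_{k_0}k^\theta Q_n=0$ for infinitely many real $\theta$. At a pole this residue would be $k_0^\theta$ times a nonzero polynomial in $\theta$, so there is no pole.

\subsection{Rational values of $\om$}

We show that $Q_n\equiv0$ whenever $\nu$ is an integer. By induction on these $n$, starting from $n=0$, we may use (I).

Let $\cS$ be the set of series $\sum c_\theta k^\theta$ which converge absolutely for small $|k|$, with complex coefficients and real exponents, finitely many of them below any bound. The geometric and binomial series show that $\cS$ is a field closed under square roots. A nonzero element equals $ck^\theta(1+o(1))$ as $|k|\to0$, uniformly in $\arg k$. In particular it has no zeros for small $|k|$, on any sheet.

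Treating $L$ as an indeterminate, we claim that $R_n$ is a sum of at most two fractions $c_j/(L-L_j)$, with $c_j,L_j\in\cS$. By (\ref{Klog}) we can write $K=E-\eta LI$, where $\eta=(-1)^\nu$ and the values of $k^\nu E$ and $k^{\nu}E'$ at $y=0$ are entire in $k^2$. If $g$ contains no logarithm, then
\[
R_n=\frac{[g,I]}{\eta L[g,I]+[E,g]}
\]
and the claim holds. Otherwise we have a wormhole with integer $\mu$. Then $g=H-\eta_-LJ$ in the same way, where $\eta_-=(-1)^\mu$ and $J=I_\mu(k\rho/\beta)$ for $y\le-\ell$. This gives
\begin{align*}
F&=\eta\eta_-[I,J]\,L^2-\left(\eta[I,H]+\eta_-[E,J]\right)L+[E,H],\\
[g,I]&=\eta_-[I,J]\,L-[I,H].
\end{align*}
Using (\ref{plucker}) with $[I,E]=-\om$ and $[J,H]=\kappa$, the discriminant of $F$ is
\[
\Delta=D^2+4\eta\eta_-\,\om\kappa,\qquad D=\eta[I,H]-\eta_-[E,J].
\]
If $\eta\eta_-=1$, then $\Delta>0$ for $k>0$. If $\eta\eta_-=-1$, then $D$ is odd in $k$, so $D^2$ is not a nonzero constant. In both cases $\Delta\not\equiv0$. Thus $F$ has two distinct roots in $\cS$ if $[I,J]\not\equiv0$, and has degree one if $[I,J]\equiv0$. Its degree always exceeds that of $[g,I]$, and the claim follows.

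Suppose now that $Q_n\not\equiv0$. Collecting terms, for small $|k|$ we have
\be\label{fractions}
Q_n=\sum_j\frac{c_j(k)}{L-L_j(k)},
\ee
a nonempty finite sum with distinct $L_j\in\cS$ and nonzero $c_j\in\cS$.

\emph{First suppose that some $L_j$ is unbounded as $k\to0$.} Write $L_j=ck^{-\gamma}e^{\delta(k)}$, with $\gamma>0$ and $\delta\to0$. The equation $L=L_j(e^L)$ holds if, for some integer $p$,
\be\label{rouche}
\gamma L+\Log L-\Log c-\delta(e^L)-2\pi ip=0 .
\ee
Put $L^{(p)}=[2\pi ip+\Log c-\Log(2\pi ip/\gamma)]/\gamma$. As $p\to+\infty$ we have $\re L^{(p)}\to-\infty$, and on the unit disc around $L^{(p)}$ the left side of (\ref{rouche}) equals $\gamma(L-L^{(p)})+o(1)$. By Rouch\'e's theorem it has a simple zero there. At that point $|k|$ is small, so $c_j\ne0$ and $L_i\ne L_j$ for $i\ne j$. Hence $Q_n$ has a simple pole, contrary to (I).

\emph{Next suppose that all the $L_j$ are bounded.} They are roots of $F$ or $\tilde F$. For $n\ge1$ this is impossible, because by (\ref{Fhat}) the constant coefficient of $\hat F$ as a polynomial in $L$ tends to 1, while the others tend to 0. So $n=0$. Bring (\ref{fractions}) to a common denominator. This denominator is monic in $L$, has bounded coefficients, and has a higher degree than the numerator. Keeping the lowest power of $k$ in each, we find for $k\to0^+$
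\[
Q_0=c\,k^\theta L^{-p}(1+o(1)),\qquad c\ne0,\quad p\ge1,
\]
and $\theta\ge0$ because $Q_0$ is bounded near $k=0$. By dominated convergence, the term $n=0$ of (\ref{Phi}) equals $c's^\theta(\ln s)^{-p}(1+o(1))$ as $s\to0^+$, with $c'\ne0$.

The other modes cannot cancel this. By (\ref{terms}) each of them has an asymptotic expansion in powers of $s$ times \emph{non-negative} powers of $\ln s$. So does their sum, since by (\ref{sector}) the modes $n\ge n_1$ contribute $O(s^{2n_1/\om})$. This contradicts $\Phi=0$.

Hence $Q_n\equiv0$ for integer $\nu$. For rational $\om$ these values of $n$ form an infinite arithmetic progression.

\subsection{Irrational values of $\om$}

We show that $Q_n\equiv0$ for all large $n$. Fix $n$ so that $\nu\ge1$ and, for wormholes, $\mu,\tilde\mu\ge1$. Since $K$ and $I$ are independent, $[g,I]$ and $F$ never vanish together. The poles of $R_n$ are therefore the zeros of $F$, with the same orders. By (II), $F$ and $\tilde F$ have the same zeros on $\Lambda$, counted with multiplicity.

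As $\nu$ is not an integer, $\hat F$ contains at most one factor $L$. The series of Section \ref{far} then give, on all of $\Lambda$,
\be\label{growth}
|\hat F-1|\le C(1+|L|)\,|k|^2e^{C|k|},
\ee
and the same holds for the second space-time. Part 2 of the Appendix shows that two functions which obey (\ref{growth}) and have the same zeros are equal. Multiplying $\tilde g$ by a constant, we obtain
\be\label{FF}
\tilde F=k^{\mu-\tilde\mu}F .
\ee

For strings $\mu=\tilde\mu=0$. To see that $\mu=\tilde\mu$ for wormholes, take $k=i\lambda$ with $\lambda>0$. Eq.~(\ref{radial}) is then real, and the large-argument form of the Bessel functions gives $[K,\bar K]=i\pi\om$ and $[g,\bar g]=-i\pi\kappa$. By (\ref{plucker}),
\be\label{flux}
|F|^2=\pi^2\om\kappa+|[K,\bar g]|^2\ge\pi^2\om\kappa .
\ee
For an upper bound, note that $\mathcal E=|g'|^2+\lambda^2A|g|^2$ satisfies
\[
|\mathcal E'|\le\left(\frac{|A'|}{A}+\frac{n^2B}{\lambda\sqrt A}\right)\mathcal E .
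\]
As $\lambda\to\infty$, $\mathcal E$ is $O(\lambda)$ at $y=-\ell$, and hence also at $y=0$. There $K=O(\lambda^{-1/2})$ and $K'=O(\lambda^{1/2})$, so $F=O(1)$. Thus $|F|$ and $|\tilde F|$ stay between positive constants, and (\ref{FF}) forces $\mu=\tilde\mu$.

In both cases, then, $F=\tilde F$, and (\ref{defR}) gives for $y\ge0$
\be\label{chi}
g-\tilde g=\chi K,\qquad\chi=FQ_n/\om .
\ee
It remains to show that $\chi\equiv0$. Let $\sigma$ denote the substitution $k\to ke^{i\pi}$, which leaves (\ref{radial}) unchanged. The continuation formulas for $K_\nu$ give
\[
\sigma K=e^{-i\pi\nu}K-i\pi I,\qquad\sigma^2K=\tau\,\sigma K-K,\qquad\tau=2\cos\pi\nu\ne0 .
\]
In particular $K$ and $\sigma K$ are independent solutions.

For strings, $g-\tilde g$ is invariant under $\sigma$. So $(\sigma\chi)(\sigma K)=\chi K$, and $\chi\equiv0$.

For wormholes, $g$ and $\tilde g$ both obey $\sigma^2u=\tau_-\sigma u-u$ with $\tau_-=2\cos\pi\mu$. Inserting (\ref{chi}) and comparing the coefficients of $K$ and $\sigma K$, we get
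\[
\sigma^2\chi=\chi,\qquad\tau\chi=\tau_-\,\sigma\chi .
\]
Suppose that $\chi\not\equiv0$. Then $\tau_-=\pm\tau$ and $\sigma\chi=\pm\chi$. The first relation means that $e^{2\pi i\mu}=\zeta^{\pm1}$, where $\zeta=e^{2\pi i\nu}$ is not a root of unity. In particular $\mu$ is not an integer, so $\hat F$ is a combination of $1$, $k^{2\nu}$, $k^{2\mu}$ and $k^{2\nu+2\mu}$ with coefficients entire in $k^2$. Therefore
\[
\hat F(ke^{i\pi j})=P(k,\zeta^j)\qquad(j\in\mathbb Z),
\]
where $P(k,X)$ is a Laurent polynomial in $X$ with coefficients holomorphic on $\Lambda$.

Let $k_0$ be a zero of $F$, and let $j\to\infty$ along a sequence with $\zeta^j\to1$. By Hurwitz's theorem, $P(\,\cdot\,,\zeta^j)$ has zeros $k_j\to k_0$. Since $Q_n$ has no poles, every zero of $F$ is a zero of $\chi$. As $\sigma\chi=\pm\chi$, it follows that $\chi(k_j)=0$. The zeros of $\chi$ are isolated, so $k_j=k_0$ for large $j$. Then $P(k_0,X)$ has infinitely many roots and vanishes identically. Thus $F(k_0e^{i\pi j})=0$ for every integer $j$.

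One of these points has $|\arg k|\le\pi/2$, but $F$ has no zeros there. On the boundary this follows from (\ref{flux}) and its complex conjugate. In the interior, a zero would give a solution decaying at both ends, with
\[
\int\left(|u'|^2+n^2B|u|^2+k^2A|u|^2\right)dy=0,
\]
which is impossible when $k^2$ is not a negative number.

So $F$ has no zeros at all. Comparing $\hat F$ with the constant function 1 by part 2 of the Appendix gives $F=C_nk^{-\nu-\mu}$, which contradicts (\ref{flux}) as $\lambda\to\infty$. Hence $\chi\equiv0$, and $Q_n\equiv0$.

\subsection{The metric}

For every $\om$ we have now shown that $R_n=\tilde R_n$ along an infinite arithmetic progression of positive $n$. By (\ref{Rm}), $m_n=\tilde m_n$ for these $n$.

Fix $k>0$ and replace $n$ in (\ref{radial}) by a complex number $\xi$ with $\re\xi>0$. Consider the form
\be\label{form}
\int_{-\infty}^0\left(|u'|^2+k^2A|u|^2+\xi^2B|u|^2\right)dy .
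\ee
Divided by $\xi$, it is coercive on the functions of finite energy. By the Lax--Milgram theorem there is a unique such solution with $u(0)=1$, and it depends holomorphically on $\xi$. Let $m(k,\xi)=u'(0)$, so that $m(k,n)=m_n(k)$. An integration by parts shows that $m$ equals (\ref{form}), and so $\re(m/\xi)>0$.

The function $(1+m/\xi)^{-1}-(1+\tilde m/\xi)^{-1}$ is therefore bounded and holomorphic in the right half-plane. It vanishes on a set of integers with $\sum1/n=\infty$, which violates the Blaschke condition. So it vanishes identically, and $m(k,\xi)=\tilde m(k,\xi)$ for all $k,\xi>0$.

For real $\xi$, $m$ is the infimum of (\ref{form}) over compactly supported $u$ with $u(0)=1$. The limits $\xi\to0$ and $k\to0$ are monotone and commute with the infimum, so
\be\label{limits}
m(k,0^+)=\inf\int_{-\infty}^0\!\left(u'^2+k^2Au^2\right)dy,\qquad
m(0^+,\xi)=\inf\int_{-\infty}^0\!\left(u'^2+\xi^2Bu^2\right)dy .
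\ee
We now apply Krein's uniqueness theorem \cite{krein}. For a positive, locally integrable density $M$ on a half-line, the infimum of $\int(u'^2+\lambda Mu^2)\,dy$ over this class of $u$ is the reciprocal of the characteristic function of the string with density $M$. The theorem states that this function of $\lambda>0$ determines $M$ almost everywhere. The first relation in (\ref{limits}) thus gives $A=\tilde A$, and the second gives $B=\tilde B$. This completes the proof of the theorem.

\section{Summary}

We have shown that, for static cylindrical strings and wormholes with conical ends, the self-force on any interval of radii determines the metric up to the factor $N^2$. This is the most that the force can give, because $N$ is absent from Eq.~(\ref{poisson}). The topology and all the null geodesics are thus fixed. If $N$ is known, as in the geometries of \cite{rss,r16,rs20} where $N=1$, so is the full metric, including every thin shell. The test of \cite{rss} separated one wormhole from one string. The same measurement in fact separates any two of the geometries considered here, unless they differ only in $N$.

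The topology alone can be read from the logarithmic term in (\ref{asym}). For the symmetric thin-shell wormhole with a deficit angle there is exactly one equilibrium radius, and it grows exponentially as the deficit angle tends to zero.

The theorem is a uniqueness statement for exact data. It gives no estimate of the effect of measurement errors. It also leaves open the case of interiors without rotational symmetry, and that of a second end which is not conical.

\section*{Appendix}

\noindent{\bf 1. The bound (\ref{sector}).} As $\nu\to\infty$, uniformly for bounded $|x|$ and $|\arg x|$,
\[
I_\nu(x)=\frac{(x/2)^\nu}{\Gamma(\nu+1)}\,(1+o(1)),\qquad K_\nu(x)=\frac{\Gamma(\nu)}{2(x/2)^{\nu}}\,(1+o(1)).
\]
The first formula follows from the ascending series. So does the second when $|\im\nu|\le1$ and $\nu$ is at a distance of at least $1/4$ from the integers, and the maximum principle in $\nu$ covers the remaining discs. The recurrence relations then give $I'/I=n(1+o(1))$ and $K'/K=-n(1+o(1))$ at $y=0$. For a wormhole they also give $g'/g=\kappa\mu(1+o(1))$ at $y=-\ell$.

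For large $n$ we have $\re(k^2A+n^2B)>0$ throughout the sector, on $y\le0$ for a string and on $-\ell\le y\le0$ for a wormhole. There
\[
\left(\re\bar gg'\right)'=|g'|^2+\re(k^2A+n^2B)\,|g|^2>0 .
\]
Now $\re\bar gg'$ tends to zero at $y=-\infty$ in the first case, and is positive at $y=-\ell$ in the second. Hence $g(0)\ne0$ and $\re m_n>0$. The last fraction in (\ref{Rm}) is then bounded by 4, which proves (\ref{sector}) and shows that $R_n$ has no pole in the sector. Each of the finitely many remaining $R_n$ is meromorphic and, by Section \ref{far}, bounded near $k=0$. So it has finitely many poles in the sector.

\medskip\noindent{\bf 2. Functions with the same zeros.} Let $F_1$ and $F_2$ be entire functions of $L$ which obey (\ref{growth}) with $k=e^L$ and have the same zeros, counted with multiplicity. We show that $F_1=F_2$.

Write $F_1/F_2=e^h$ with $h$ entire, and let
\[
U=\{L:\ \re L\le-c_0-\ln(1+|\im L|)\}.
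\]
For large $c_0$ we have $|F_i-1|\le1/2$ on the connected set $U$. We can therefore choose $h$ so that
\be\label{hU}
|h(L)|\le C(1+|L|)\,e^{2\re L}\qquad(L\in U).
\ee
For $L\notin U$, let $L_0$ be the boundary point of $U$ with the same imaginary part, and put $d=L-L_0\le C(1+|L|)$. On the disc of radius $d+1$ around $L_0$ we have $|F_i|\le M$, with $\ln 2M\le C(1+|L|+e^{\re L})$. Divide both functions by the Blaschke product of their common zeros in this disc. The quotients $G_i$ have no zeros in the disc and satisfy $|G_i|\le M$ and $|G_i(L_0)|\ge1/2$. The Borel--Carath\'eodory inequality gives $|\ln G_i(L)-\ln G_i(L_0)|\le2d\ln2M$. Since $e^h=G_1/G_2$,
\be\label{hout}
|h(L)|\le C(1+|L|)^2\left(1+e^{\re L}\right)\qquad(L\notin U).
\ee
Outside $U$ we also have $e^{-\re L}\le C(1+|L|)$. Eqs.~(\ref{hU}) and (\ref{hout}) then show that $h(L)e^{-3L/2}$ is $O((1+|L|)^4)$ in the whole plane, so it is a polynomial. By (\ref{hU}) it tends to zero along the negative real axis. Hence $h\equiv0$.

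\end{document}
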